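\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\HB}{\dot{\mathcal B}^{\frac12,\frac3p-1}_{2,p}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{The sharp range of global well-posedness for the 3D rotating Navier-Stokes equations with highly oscillating initial data}
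\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that data small in the hybrid Besov space of Chen, Miao and Zhang generate small global solutions of the 3D rotating Navier-Stokes equations, uniformly in the speed of rotation $\Omega$, if and only if $p\le 9$. For $p>9$ the solution inflates in the weakest scale-invariant norm. The positive part follows from a theorem of Koch-Tataru type, which asks only $BMO^{-1}$ regularity of the high frequencies. For general data of size $\eps$ in $BMO^{-1}$, the solution stays small up to the time $c/(\eps|\Omega|)$, and this time is optimal.
\end{abstract}

\section{Introduction}

We consider a viscous incompressible fluid in a rotating frame,
\begin{equation}\label{NSC}
\left\{\begin{array}{l}
\p_tu-\Delta u+\Omega e_3\times u+u\cdot\na u+\na\pi=0,\qquad (t,x)\in\R^+\times\R^3,\\
\operatorname{div}u=0,\qquad u|_{t=0}=u_0 .
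\end{array}\right.
\end{equation}
The viscosity is normalized to $1$, and $\Omega$ is the speed of rotation; see \cite{CDGG} for the physical background. The change of unknown
\begin{equation}\label{scaling}
u(t,x)\mapsto\la u(\la^2t,\la x)
\end{equation}
turns $\Omega$ into $\la^2\Omega$. A smallness condition is called uniform in $\Omega$ if its threshold does not depend on $\Omega$.

When $\Omega=0$, small data give global solutions in $\dot H^{1/2}$ (Fujita and Kato \cite{FK}), in $L^3$ and Morrey spaces (Kato \cite{K1,K2}), in $\dot B^{3/p-1}_{p,\infty}$ for every $p<\infty$ (Cannone \cite{Can}), and in $BMO^{-1}$ (Koch and Tataru \cite{KT}). The last two results allow highly oscillating data of large amplitude.

When $\Omega\ne0$, the Stokes-Coriolis semigroup $\cG(t)$ is not uniformly bounded on $L^p$ for $p\neq2$; see \cite{BK,Sto} for the growth of such multipliers. Uniform results were obtained in $H^{1/2}$ by Hieber and Shibata \cite{HS}, and under conditions on the modulus of $\hat u_0$ in \cite{GIMS,KY,IT}. Chen, Miao and Zhang \cite{CMZ} introduced the hybrid norm
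\[
\|f\|_{\HB}=\sup_{\la^2\le|\Omega|}\la^{\frac12}\|P_\la f\|_{L^2}+\sup_{\la^2>|\Omega|}\la^{\frac3p-1}\|P_\la f\|_{L^p},
\]
where $P_\la$, $\la\in2^{\mathbb Z}$, are the Littlewood-Paley blocks.\footnote{In \cite{CMZ} the frequencies are separated at $\la=\Omega$. As in \cite{GSY}, we use the scale-invariant threshold $\la^2=|\Omega|$, above which $\cG(t)$ behaves like the heat flow. We compare with \cite{CMZ} for $\Omega\ge1$, where our space contains theirs.} They proved the following result.

\begin{Theorem}[\cite{CMZ}]\label{thm:CMZ}
Let $2\le p\le4$. If $\|u_0\|_{\HB}\le c$, with $c$ independent of $\Omega$, then \eqref{NSC} has a unique global solution in a small ball of
$E_p=\widetilde L^\infty(\R^+;\HB)\cap\widetilde L^1(\R^+;\dot{\mathcal B}^{\frac52,\frac3p+1}_{2,p})$.
\end{Theorem}

Recently Guo, Song and Yang \cite{GSY} reached $p<5$, measuring the low frequencies in $\dot B^{15/q-7}_{q,\infty}$ with suitable $2\le q<3$. They point out that the problem in optimal Besov spaces is open. Our aim is to find the exact range of $p$, and to decide whether the theorem of Koch and Tataru survives the rotation.

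The answer comes from the following observation. Let $\Omega=1$. A wave of frequency $1/R$ lives for a time $R^2$ and moves at speed $R$, so it travels a distance $R^3$. Thus only its energy in balls of radius $R^3$ matters, but all of this energy can be focused into a ball of radius $R$. The amplitude is then multiplied by $R^3$. Now an oscillating datum of amplitude $a$ on the large ball creates, through the nonlinearity, such a wave with amplitude $a^2/R$. The amplitude at the focus is $(aR)^2$, and $aR$ is the $L^9$ norm of the datum.

To state a sharp result we use the following norms.

\begin{Def}
For $0<T\le\infty$, let
\[
\|u\|_{\cC_T}=\sup_{x,\ \rho^2\le T}\Big(\rho^{-3}\int_0^{\rho^2}\!\!\int_{B(x,\rho)}|u|^2\Big)^{\frac12},\qquad
\|u\|_{\cK_T}=\|u\|_{\cC_T}+\sup_{0<t\le T}\min(t,|\Omega|^{-1})^{\frac12}\|u(t)\|_{L^\infty},
\]
and $\|f\|_{BMO^{-1}}=\|e^{t\Delta}f\|_{\cC_\infty}$. A \emph{mild solution} is a field, with finite $\cK_T$ norm on bounded time intervals, such that
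\begin{equation}\label{mild}
u=\cG(t)u_0-V(u\otimes u),\qquad VF(t)=\int_0^t\cG(t-s)\na\cdot F(s)\,ds .
\end{equation}
Here $\cG(t)$ includes the Leray projector $\PP$. Uniqueness always refers to mild solutions with $\|u\|_{\cK_\tau}\le c_*$ for some $\tau>0$, where $c_*$ is a small absolute constant.
\end{Def}

For $\Omega=0$, $\cK_\infty$ is the solution space of \cite{KT}. Any norm which is invariant under space translations and under \eqref{scaling}, and which controls $L^2_{\rm loc}([0,\infty)\times\R^3)$, dominates the $\cC_\infty$ norm. The norm of $E_p$, $p<\infty$, dominates it too, since it dominates the critical norm of
$\widetilde L^\infty\dot B^{3/p-1}_{p,\infty}\cap\widetilde L^1\dot B^{3/p+1}_{p,\infty}$.

From now on $\Omega\neq0$, all data are divergence free, and $c,C$ are positive absolute constants. Our main result is the following.

\begin{Theorem}\label{thm:main}
{\rm(i)} Let $2\le p\le9$. If $\|u_0\|_{\HB}\le c$, then \eqref{NSC} has a unique global mild solution. It is smooth in $x$ for $t>0$, and $\|u\|_{\cK_\infty}\le C\|u_0\|_{\HB}$.

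{\rm(ii)} Let $9<p\le\infty$. For every $\delta>0$ there is a Schwartz datum with $\|u_0\|_{\HB}\le\delta$ such that every Leray solution satisfies
\[
\|u\|_{\cC_\infty}\ge\delta^{-1}\qquad\text{and}\qquad\|u\|_{L^\infty((|\Omega|^{-1},\infty)\times\R^3)}\ge\delta^{-1}|\Omega|^{\frac12}.
\]
\end{Theorem}

\begin{Remark}
For Schwartz data, a mild solution in the uniqueness class is the classical finite energy solution, hence a Leray solution. So Theorem \ref{thm:CMZ} cannot be extended beyond $p=9$ in any class of solutions that controls $\cC_\infty$. Part (ii) does not assert that singularities form, and we do not decide whether they can. In (i) a change of solution space is necessary: for $p>6$ there is no bound even in $L^\infty_t\dot B^{-1}_{\infty,\infty}$, see Remark \ref{rem:six}.
\end{Remark}

Part (i) is a special case of a theorem in a subspace $\cX_\Omega$ of $BMO^{-1}$, introduced in Definition \ref{def:X}. We write $f^\ell=\sum_{\la^2\le|\Omega|}P_\la f$ and $f^h=f-f^\ell$.

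\begin{Theorem}\label{thm:X}
If $\|u_0\|_{\cX_\Omega}\le c$, then \eqref{NSC} has a unique global mild solution. It is smooth in $x$ for $t>0$, and $\|u\|_{\cK_\infty}\le C\|u_0\|_{\cX_\Omega}$. In particular, it suffices that one of the following quantities be small:
\begin{itemize}
\item[\rm(a)] $\|u_0\|_{\HB}$, with $2\le p\le 9$;
\item[\rm(b)] $\displaystyle\|u_0\|_{BMO^{-1}}+|\Omega|^{\frac16}\||D|^{-1}u_0^h\|_{L^9}+|\Omega|^{1-\frac3q}\sup_{\la^2\le|\Omega|}\la^{\frac9q-3}\|P_\la u_0\|_{L^q}$, with $3\le q\le6$;
\item[\rm(c)] $\|u_0\|_{BMO^{-1}}+|\Omega|^{\frac13}\||D|^{-1}u_0\|_{L^{9/2}}$;
\item[\rm(d)] the Morrey norm $\|u_0\|_{\dot M^{2,3}}=\sup_{x,\rho}\rho^{-\frac12}\|u_0\|_{L^2(B(x,\rho))}$.
\end{itemize}
\end{Theorem}

\begin{Remark}
By Bernstein's inequality, (b) with $q=3$ covers the data of \cite{GSY}. Condition (c) reduces to that of Koch and Tataru as $\Omega\to0$. It holds for $u_0=\operatorname{curl}\big(\sin(S(x)/\eps)\Psi(x)\big)$ with an arbitrary phase $S$, as soon as $\|\Psi\|_{L^\infty}+|\Omega|^{1/3}\|\Psi\|_{L^{9/2}}$ is small. Such data have the critical amplitude $\eps^{-1}$. The space in (d) contains $L^{3,\infty}$, and hence $L^3$, as well as the $x_3$-independent fields in $L^2(\R^2)$.
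\end{Remark}

Without any decay at infinity we have the following result.

\begin{Theorem}\label{thm:BMO}
Let $\eps=\|u_0\|_{BMO^{-1}}$ and $\eps(1+|\Omega|T)\le c$. Then \eqref{NSC} has a unique mild solution on $(0,T]$, and $\|u\|_{\cK_T}\le C\eps(1+|\Omega|T)$.
\end{Theorem}

The optimality of these theorems comes from two families of focusing solutions.

\begin{Theorem}\label{thm:focus}
Let $\Omega=1$, let $R$ be large, and let $R^{-1}\le M\le R^{1/2}$. There are real Schwartz data $u_0'$, $u_0''$ such that, for $2\le p\le\infty$,
\begin{align*}
&\operatorname{supp}\hat u_0'\subset\{7\le|\xi|\le9\},&&\|u_0'\|_{L^p}\le CM^{\frac12}R^{\frac9p-1}(\log R)^2,\\
&\operatorname{supp}\hat u_0''\subset\{\tfrac12\le R|\xi|\le2\},&&\|u_0''\|_{L^p}\le CMR^{\frac9p-3},
\end{align*}
and every Leray solution issued from either of them satisfies
\begin{equation}\label{focus}
\|u(t)\|_{L^2(B(0,R))}\ge cMR^{\frac32}\qquad\text{for }R^2\le t\le R^2+1 .
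\end{equation}
\end{Theorem}

\begin{Remark}
By \eqref{focus}, $\|u\|_{\cC_{4R^2}}\gtrsim M$, whereas $\|u_0''\|_{BMO^{-1}}\ls MR^{-2}$. So the bound and the time scale in Theorem \ref{thm:BMO} are optimal, and the global Koch-Tataru estimate is false for every $\Omega\ne0$. Taking $M=\log R$, we also see that none of the exponents $9$ and $\frac9q-3$ in (b), and $\frac92$ in (c), can be increased.
\end{Remark}

For times $t\ls|\Omega|^{-1}$ we follow \cite{KT}. For later times we localize in space the Strichartz estimate of Koh, Lee and Takada \cite{KLT} and a bilinear variant of it, using the standard transfer principle for $X^{s,b}$ spaces \cite{Tao}. The counterexample combines dispersive focusing, as in Bona and Saut \cite{BS}, with a transfer from high to low frequencies, as in Bourgain and Pavlovi\'c \cite{BP}.

The paper is organized as follows. Section 2 introduces the function spaces. Section 3 studies the Stokes-Coriolis semigroup, and Section 4 contains the bilinear estimates. Theorems \ref{thm:X} and \ref{thm:BMO} are proved in Section 5, and Theorems \ref{thm:focus} and \ref{thm:main} in Section 6.

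\section{Dyadic decompositions and the function spaces}

Let $\varphi$ be smooth, radial, supported in $\{\frac34\le|\xi|\le\frac83\}$, with $\sum_{\la\in2^{\mathbb Z}}\varphi(\xi/\la)=1$ for $\xi\ne0$. We write $f_\la=P_\la f=\varphi(D/\la)f$, and consider only distributions with $f=\sum_\la f_\la$ in $\mathcal S'$. We set $\jp z=1+|z|$ and $\cA_\la=\{\la/2\le|\xi|\le4\la\}$. In Sections 2--5 the letters $\la,\mu,L,R$ denote powers of $2$. After a dyadic rescaling \eqref{scaling}, we assume in these sections that
\[
1\le|\Omega|<4,\qquad\text{so that}\qquad f^\ell=\sum_{\la\le1}f_\la .
\]
We recall from \cite{KT,LR} that $\dot M^{2,3}$ and $\dot B^{3/p-1}_{p,\infty}$, $p<\infty$, embed in $BMO^{-1}$, and that
\begin{equation}\label{bmo}
\la^{-1}\|f_\la\|_{L^\infty}+\sqrt t\,\|e^{t\Delta}f\|_{L^\infty}\ls\|f\|_{BMO^{-1}} .
\end{equation}

\begin{Def}
Let $\cQ_L$ be the set of dyadic cubes of side $L$, identified with $\mathbb Z^3$. For a sequence $a=(a_Q)_{Q\in\cQ_L}$ and $2\le r<\infty$, let
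\[
|a|_r=\sup_K\Big(\frac L{\ell(K)}\sum_{Q\subset K}|a_Q|^r\Big)^{\frac1r},\qquad |a|_\infty=\sup_Q|a_Q|,
\]
where $K$ runs over the dyadic cubes of side $\ell(K)\ge L$. For a time interval $I$ we set
\[
\|f\|_{r,L}=\big|(\|f\|_{L^2(Q)})_{Q\in\cQ_L}\big|_r,\qquad
\|F\|_{r,L,I}=\big|(\|F\|_{L^2(I\times Q)})_{Q\in\cQ_L}\big|_r .
\]
We also write $a^*_Q=\sum_{Q'\in\cQ_L}\jp{\operatorname{dist}(Q,Q')/L}^{-4}|a_{Q'}|$.
\end{Def}

\begin{Lemma}\label{lem:seq}
Let $2\le r\le r'\le\infty$ and $L'=kL\ge L$.
\begin{itemize}
\item[\rm(i)] $|a|_{r'}\le|a|_r\le\|a\|_{\ell^{3r/2}}$ and $|a|_4\le|a|_3^{3/4}|a|_\infty^{1/4}$. If $r\ge4$, then $|ab|_{r/2}\le|a|_r|b|_r$.
\item[\rm(ii)] Convolution with an $\ell^1$ sequence is bounded for $|\cdot|_r$; in particular $|a^*|_r\ls|a|_r$. Convolution with an $L^1$ function is bounded for $\|\cdot\|_{r,L}$, uniformly in $L$.
\item[\rm(iii)] $\|f\|_{r,L}\le\|f\|_{r,L'}\le k^{\frac32-\frac2r}\|f\|_{r,L}$.
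\item[\rm(iv)] If $a$ is indexed by $\cQ_{L'}$, and $b_Q=a_{Q'}$ for $Q\in\cQ_L$, $Q\subset Q'$, then $|b|_r\le k^{\frac2r}|a|_r$.
\end{itemize}
The statements on $\|\cdot\|_{r,L}$ also hold for $\|\cdot\|_{r,L,I}$.
\end{Lemma}

\begin{proof}
Part (i) follows from $|a|_\infty\le|a|_r$ and H\"older's inequality, since $K$ contains $(\ell(K)/L)^3$ cubes. Any cube of dyadic side length is covered by eight dyadic cubes of that side. Hence translations are uniformly bounded for both norms, which gives (ii). For $Q'\in\cQ_{L'}$ we have
\[
\sum_{Q\subset Q'}\|f\|^r_{L^2(Q)}\le\|f\|_{L^2(Q')}^r\le k^{\frac{3r}2-3}\sum_{Q\subset Q'}\|f\|^r_{L^2(Q)},\qquad \sum_{Q\subset Q'}|b_Q|^r=k^3|a_{Q'}|^r .
\]
Summing over $Q'\subset K$ proves (iii) and (iv), once we note that a cube $K$ with $\ell(K)<L'$ lies in a single $Q'$.
\end{proof}

\begin{Def}\label{def:X}
For $1\le|\Omega|<4$ we set
\[
\|f\|_{\cX_\Omega}=\|f\|_{BMO^{-1}}+\||D|^{-1}f^h\|_{6,1}+\sup_{\la\le1}\ \sup_{\la^{-1}\le L\le\la^{-3}}L^{-\frac12}\|f_\la\|_{4,L}.
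\]
For other values of $\Omega$ the norm is defined by dyadic rescaling.
\end{Def}

\begin{Proposition}\label{prop:embed}
Each of the quantities {\rm(a)--(d)} in Theorem \ref{thm:X} dominates the norm of $\cX_\Omega$.
\end{Proposition}

\begin{proof}
H\"older's inequality and Lemma \ref{lem:seq}(i) give
\begin{equation}\label{Lq}
\|f\|_{r,L}\le L^{\frac32-\frac3q}\|f\|_{L^q}\quad\text{if }2\le q\le\tfrac{3r}2,\qquad
\|f\|_{r,L}\le\|f\|_{2,L}\ls L^{\frac12}\|f\|_{\dot M^{2,3}} .
\end{equation}
For $3\le q\le6$ and $L\le\la^{-3}$ we get $L^{-1/2}\|f_\la\|_{4,L}\le\la^{9/q-3}\|f_\la\|_{L^q}$. Also $\|g\|_{6,1}\le\|g\|_{L^p}$ for $2\le p\le9$. This proves (b), and (c) on taking $q=p=\frac92$. For (a), we use $q=3$, Bernstein's inequality, and
\[
\||D|^{-1}f^h\|_{6,1}\ls\sum_{\la\ge2}\la^{-1}\|f_\la\|_{L^p}\ls\|f\|_{\HB}.
\]
For (d), we use the second bound in \eqref{Lq} and the fact that $f\mapsto|D|^{-1}f^h$ has an $L^1$ kernel.
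\end{proof}

\section{Dispersive effect of the Stokes-Coriolis semigroup}

Let $\Lambda(\xi)=\xi_3/|\xi|$ and $\Pi_\pm=\frac12(\PP\pm|D|^{-1}\operatorname{curl})$. The operator $\cR=\PP(e_3\times\PP\,\cdot)$ satisfies $\cR\Pi_\pm=\mp i\Lambda(D)\Pi_\pm$, so that
\[
\cG(t)=e^{t\Delta}\sum_\pm e^{\pm i\Omega t\Lambda(D)}\Pi_\pm .
\]
On non-decaying fields, $\cG(t)$ is applied block by block. Let $\psi\in C_c^\infty(\R^3\setminus\{0\})$ be equal to $1$ on $\cA_1$.

\begin{Lemma}\label{lem:kernel}
{\rm(i)} If $L\gtrsim(1+t)/\la$ and $Q\in\cQ_L$, then
\[
\|\cG(t)f_\la\|_{L^2(Q)}\ls e^{-c\la^2t}\big(\|f_\la\|_{L^2(\cdot)}\big)^*_Q .
\]
The same holds for $\cG(t)\na\cdot$, with an additional factor $\la$.

{\rm(ii)} On bounded time intervals, the kernel of $\cG(t)\psi(D/\la)$ is $O(e^{-c\la^2t}\la^3\jp{\la x}^{-5})$. Each derivative adds a factor $\la$, and replacing $\cG(t)$ by $\cG(t)-e^{t\Delta}\PP$ adds a factor $t$. The kernels of $\cG(t)\na\cdot$ and $\cG(t)|D|$ are $O((\sqrt t+|x|)^{-4})$.
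\end{Lemma}

\begin{proof}
The symbol $m$ of $\cG(t)\psi(D/\la)$ satisfies $|\p^\alpha m|\ls e^{-c\la^2t}((1+t)/\la)^{|\alpha|}$. If $g$ is supported in $Q'\in\cQ_L$, with center $x_{Q'}$, Plancherel's theorem therefore gives
\[
\|\jp{(x-x_{Q'})/L}^4m(D)g\|_{L^2}\ls e^{-c\la^2t}\|g\|_{L^2}.
\]
Summing over $Q'$ proves (i). Part (ii) follows by integration by parts and summation in $\la$.
\end{proof}

Koh, Lee and Takada \cite{KLT} proved that $\|e^{it\Lambda(D)}f\|_{L^q_tL^r_x}\ls\|f\|_{L^2}$ if $\hat f$ is supported in a fixed annulus, $\frac1q+\frac1r\le\frac12$ and $(q,r)\ne(2,\infty)$. We need only $q=r=4$. The next proposition replaces the excluded endpoint.

\begin{Proposition}\label{prop:free}
Let $\operatorname{supp}\hat f\subset\cA_\mu$ and $\operatorname{supp}\hat g\subset\cA_\la$, with $\mu\le\la$. For all choices of signs, and all balls $B$ of radius $\rho$,
\begin{align}
\|e^{\pm it\Lambda(D)}f\cdot e^{\pm it\Lambda(D)}g\|_{L^2(\R\times\R^3)}&\ls\mu^{\frac32}\|f\|_{L^2}\|g\|_{L^2},\label{bil}\\
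\|e^{\pm it\Lambda(D)}f\|_{L^2(\R\times B)}&\ls(\mu\rho)^{\frac32}\jp{\mu\rho}^{-\frac12}\|f\|_{L^2}.\label{smooth}
\end{align}
\end{Proposition}

\begin{proof}
By scaling, let $\mu=1$. Call a real function $\phi$ on a box $J$ \emph{spread} if $|\{|\phi-\tau|\le h\}|\ls h$ for all $\tau$ and $h$. In that case Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{spread}
\Big\|\int_Je^{it\phi(\eta)}G(\eta)\,d\eta\Big\|_{L^2(\R_t)}\ls\|G\|_{L^2(J)} .
\end{equation}
A function on an interval with $\phi'\ge c$ is spread. So is a function on a square with $\pm\na^2\phi\ge c$. Indeed, in polar coordinates about the minimum of $\pm\phi$ we have $\pm\p_r\phi\ge cr$, so that on each ray $\int_{\{|\phi-\tau|\le h\}}r\,dr\le2h/c$.

Write $\eta=(\eta_h,\eta_3)$. We have $\p_3\Lambda=|\eta_h|^2/|\eta|^3$, and the horizontal Hessian of $\Lambda$ is definite on the axis $\eta_h=0$. Hence $\cA_1$ is covered by finitely many cubes, on each of which either $\p_3\Lambda\ge c$ (first type) or $\pm\na_h^2\Lambda\ge c$ (second type). We may assume that $\hat f$ is supported in one of these cubes $J$. By Fubini's theorem, $\Lambda+\phi_1$ is spread on $J$ whenever $\na\phi_1$ and $\na^2\phi_1$ are small enough.

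If $\la$ is bounded, \eqref{bil} follows from the $L^4_{t,x}$ estimate. If $\la$ is large, the Fourier transform in $x$ of the product is a multiple of
\[
\int_Je^{\pm it(\Lambda(\eta)\pm\Lambda(\xi-\eta))}\hat f(\eta)\hat g(\xi-\eta)\,d\eta ,
\]
and it vanishes unless $|\xi|\sim\la$. The derivatives of $\Lambda(\xi-\eta)$ are $O(\la^{-1})$. We apply \eqref{spread} and integrate in $\xi$ to get \eqref{bil}.

Let $z=e^{\pm it\Lambda(D)}f$. By \eqref{spread}, $\sup_x\|z\|_{L^2_t}\ls\|f\|_{L^2}$, which is \eqref{smooth} for $\rho\le1$. On a cube of the first type, Plancherel's theorem in $x_h$ and \eqref{spread} in $\eta_3$ give $\sup_{x_3}\|z\|_{L^2_{t,x_h}}\ls\|f\|_{L^2}$. On a cube of the second type we get likewise $\sup_{x_h}\|z\|_{L^2_{t,x_3}}\ls\|f\|_{L^2}$. Both imply \eqref{smooth} for $\rho\ge1$.
\end{proof}

We now define the norms used for $t\ge1$. The length $L_{\la,R}$ below bounds the distance covered at frequency $\la$ up to time $R^2$.

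\begin{Def}
For $R\ge1$, let $I_R=[R^2,4R^2]$, and set
\[
L=L_{\la,R}=R^2\max(R,\la^{-1}),\qquad\theta=\max(\la,R^{-1}),\qquad\omega(z)=\min(z,z^{-1}).
\]
With $\cD=\p_t+\Omega\cR$, we define for divergence free fields $u$
\[
S^r_{\la,R}(u)=\theta\|u_\la\|_{r,L,I_R}+\theta^{-1}\|\cD u_\la\|_{r,L,I_R},\qquad
\|u\|_{Z^r_R}=\sup_\la\frac{\la^{3/2}}{\omega(\la R)}S^r_{\la,R}(u).
\]
\end{Def}

Note that $\la L\ge R^2\ge\theta^{-2}$, and that the norms $Z_R^r$ decrease as $r$ increases. Let
\[
V_1F(t)=\int_1^t\cG(t-s)\na\cdot F(s)\,ds .
\]

\begin{Proposition}\label{prop:lin}
Let $2\le r\le\infty$.

{\rm(i)} We have $S^r_{\la,R}(\cG(t-1)f)\ls E_{\la,R}\|f_\la\|_{r,L_{\la,R}}$, where $E_{\la,1}=1$ and $E_{\la,R}=e^{-c\la^2R^2}$ for $R\ge2$.

{\rm(ii)} Suppose that $\|F_\la\|_{r,R^3,I_R}\le\kappa_RR^{\frac32}\jp{\la R}^{-\frac52}$ for all $\la$ and all $R\ge1$. Then
\[
\|V_1F\|_{Z^r_R}\ls\sum_{1\le R'\le R}(R'/R)^{\frac6r-2}\kappa_{R'} .
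\]
\end{Proposition}

\begin{proof}
Put $L=L_{\la,R}$. If $\cD w_\la=\Delta w_\la+\PP\na\cdot F_\la$, Lemma \ref{lem:seq}(ii) gives
\begin{equation}\label{Dpart}
S^r_{\la,R}(w)\ls\theta\|w_\la\|_{r,L,I_R}+\min(\la R,1)\|F_\la\|_{r,L,I_R}.
\end{equation}
Part (i) follows from this and Lemma \ref{lem:kernel}(i), because $\theta\|e^{-c\la^2(t-1)}\|_{L^2(I_R)}\ls E_{\la,R}$.

For (ii), let $w=V_1F$. By Lemma \ref{lem:kernel}(i), for $t\in I_R$ and $Q\in\cQ_L$,
\[
\|w_\la(t)\|_{L^2(Q)}\ls\la\int_1^te^{-c\la^2(t-s)}\big(\|F_\la(s)\|_{L^2(\cdot)}\big)^*_Q\,ds .
\]
The kernel $e^{-c\la^2(t-s)}\mathbf 1_{s<t}$ maps $L^2(I_{R'})$ to $L^2(I_R)$ with norm $\ls\min(RR',\la^{-2})$. If $R'\le R/4$, the norm is $\ls RR'e^{-c\la^2R^2}$. With \eqref{Dpart}, this gives
\[
S^r_{\la,R}(w)\ls\sum_{R'\le R}m_{R'}\|F_\la\|_{r,L,I_{R'}},\qquad
m_{R'}=\begin{cases}\la R',&\la R\le1,\\ 1,&\la R>1,\ R'\ge R/2,\\ \la^2RR'e^{-c\la^2R^2},&\la R>1,\ R'\le R/4.\end{cases}
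\]
Let $\gamma=\frac32-\frac2r$ and $\beta_{R'}=(R'/R)^{\frac6r-2}\kappa_{R'}$. By Lemma \ref{lem:seq}(iii),
\[
R'\|F_\la\|_{r,L,I_{R'}}\le\beta_{R'}R^{\frac52}(L/R^3)^\gamma\jp{\la R'}^{-\frac52}.
\]
In the three cases, $m_{R'}\|F_\la\|_{r,L,I_{R'}}$ is thus bounded by a constant times $\beta_{R'}R^{3/2}$ times
\[
(\la R)^{1-\gamma},\qquad(\la R)^{-\frac52},\qquad(\la R)^2e^{-c\la^2R^2},
\]
respectively. Since $\gamma\le\frac32$, each of these is $\ls(\la R)^{-3/2}\omega(\la R)$, as required.
\end{proof}

\section{Bilinear estimates}

We first show that a field in $Z^r_R$ is locally a superposition of free waves. Fix $\chi\in\mathcal S$ with $|\chi|\ge1$ on $[-1,1]^3$ and $\operatorname{supp}\hat\chi\subset B(0,\frac18)$. For $Q\in\cQ_L$ with center $x_Q$, let $\chi_Q(x)=\chi((x-x_Q)/L)$.

\begin{Lemma}\label{lem:transfer}
Let $L=L_{\la,R}$ and $u\in Z^r_R$. For each $Q\in\cQ_L$ we can write, on $I_R$,
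\[
\chi_Qu_\la(t)=\sum_\pm\int_\R e^{it\tau}e^{\pm i\Omega t\Lambda(D)}y^\pm_{Q,\tau}\,d\tau,\qquad\operatorname{supp}\hat y^\pm_{Q,\tau}\subset\cA_\la ,
\]
in such a way that $s_Q(u_\la)=\sum_\pm\int\|y^\pm_{Q,\tau}\|_{L^2}\,d\tau$ satisfies $|s(u_\la)|_r\ls S^r_{\la,R}(u)$.
\end{Lemma}

\begin{proof}
Let $z=\chi_Q\Pi_\pm u_\la$. Since $\la L\ge1$, its spectrum lies in $\cA_\la$. With $\Lambda_\la=\Lambda(D)\psi(D/\la)$,
\[
(\p_t\mp i\Omega\Lambda(D))z=\chi_Q\Pi_\pm\cD u_\la\mp i\Omega[\Lambda_\la,\chi_Q]\Pi_\pm u_\la .
\]
The kernel of $\Lambda_\la$ is $\la^3h(\la x)$ with $h\in\mathcal S$, and
\[
|\chi_Q(x)-\chi_Q(x')|\ls L^{-1}|x-x'|\,\jp{(x-x')/L}^4\jp{(x'-x_Q)/L}^{-4}.
\]
Hence $\|[\Lambda_\la,\chi_Q]g\|_{L^2}\ls(\la L)^{-1}\|\jp{(x-x_Q)/L}^{-4}g\|_{L^2}$. Since $(\la L)^{-1}\le\theta^2$, the function $y=e^{\mp i\Omega t\Lambda(D)}z$ satisfies
\[
\theta\|y\|_{L^2(I_R\times\R^3)}+\theta^{-1}\|\p_ty\|_{L^2(I_R\times\R^3)}\ls a_Q^*,
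\]
where $a_Q=\theta\|\Pi_\pm u_\la\|_{L^2(I_R\times Q)}+\theta^{-1}\|\Pi_\pm\cD u_\la\|_{L^2(I_R\times Q)}$. By Lemma \ref{lem:seq}(ii), $|a^*|_r\ls S^r_{\la,R}(u)$.

As $|I_R|\ge\theta^{-2}$, reflection and a cutoff in time extend $y$ to $t\in\R$ with the same bound. We take the Fourier transform in $t$. The Cauchy-Schwarz inequality and $\int(\theta^2+\theta^{-2}\tau^2)^{-1}d\tau=\pi$ finish the proof.
\end{proof}

\begin{Proposition}\label{prop:K}
For $R\ge1$, and every ball $B$ of radius $\rho\ge R$,
\[
\|u\|_{L^\infty(I_R\times\R^3)}\ls\|u\|_{Z^\infty_R},\qquad
\rho^{-\frac32}\|u\|_{L^2(I_R\times B)}\ls\big((R/\rho)^{\frac12}+R^{-1}\big)\|u\|_{Z^\infty_R}.
\]
\end{Proposition}

\begin{proof}
Let $\|u\|_{Z_R^\infty}=1$. Lemma \ref{lem:transfer} and Bernstein's inequality give $|u_\la|\ls\omega(\la R)$, which is summable in $\la$.

If $\rho\le L_{\la,R}$, then $B$ meets at most $27$ cubes of side $L_{\la,R}$, and \eqref{smooth} gives $\rho^{-3/2}\|u_\la\|_{L^2(I_R\times B)}\ls(\la\rho)^{-1/2}\omega(\la R)$. Otherwise we cover $B$ by $O((\rho/L_{\la,R})^3)$ such cubes, and get the bound $(\la L_{\la,R})^{-1/2}\omega(\la R)\le R^{-1}\omega(\la R)$. It remains to sum in $\la$.
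\end{proof}

\begin{Proposition}\label{prop:prod}
For $4\le r\le\infty$ and $R\ge1$,
\[
\|P_\la(u\otimes v)\|_{\frac r2,R^3,I_R}\ls R^{\frac32}\jp{\la R}^{-\frac52}\|u\|_{Z^r_R}\|v\|_{Z^r_R}.
\]
\end{Proposition}

\begin{proof}
Let both norms be $1$. By symmetry it is enough to treat the products $u_\mu\otimes v_{\la'}$ with $\mu\le\la'$. Let $Q\in\cQ_{L_{\la',R}}$ and $Q\subset Q'\in\cQ_{L_{\mu,R}}$. By Lemma \ref{lem:transfer} and \eqref{bil},
\[
\|u_\mu\otimes v_{\la'}\|_{L^2(I_R\times Q)}\le\|\chi_{Q'}u_\mu\otimes\chi_Qv_{\la'}\|_{L^2(I_R\times\R^3)}\ls\mu^{\frac32}s_{Q'}(u_\mu)\,s_Q(v_{\la'}).
\]
The ratio of the two side lengths is $k=\min(\la'R,1)/\min(\mu R,1)$. Since $L_{\la',R}\ge R^3$ and $\frac2r\le\frac12$, parts (iii), (i) and (iv) of Lemma \ref{lem:seq} yield
\[
\|u_\mu\otimes v_{\la'}\|_{\frac r2,R^3,I_R}\ls k^{\frac12}\omega(\mu R)\,\la'^{-\frac32}\omega(\la'R).
\]
We have $\sum_{\mu\le\la'}k^{1/2}\omega(\mu R)\ls\min(\la'R,1)$. So the sum over $\mu$ is at most
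\[
CR^{\frac32}\min\big((\la'R)^{\frac12},(\la'R)^{-\frac52}\big).
\]
Only $\la'\ge\la/8$ contributes to $P_\la$. Summing over these $\la'$ gives the result.
\end{proof}

For $t\le1$ we adapt the bilinear estimate of \cite{KT}, keeping track of the decay at infinity. Let $\|u\|_W=\|u\|_{6,1,(0,1)}$.

\begin{Proposition}\label{prop:KT}
For $0<\tau\le1$,
\begin{align}
\|V(u\otimes v)\|_{\cK_\tau}&\ls\|u\|_{\cK_\tau}\|v\|_{\cK_\tau},\label{KT1}\\
\|V(u\otimes v)\|_W&\ls\big(\|u\|_{\cK_1}\|v\|_{\cK_1}\|u\|_W\|v\|_W\big)^{\frac12}.\label{KT2}
\end{align}
\end{Proposition}

\begin{proof}
Let $N=\|u\|_{\cK_\tau}\|v\|_{\cK_\tau}$ and $F=u\otimes v$. Then
\begin{equation}\label{Y}
t\|F(t)\|_{L^\infty}\ls N,\qquad\int_0^{\rho^2}\!\!\int_{B(x,\rho)}|F|\le N\rho^3\qquad(t,\rho^2\le\tau).
\end{equation}
Use the first bound for $s>t/2$, and the second one, with $\rho=\sqrt t$, for $s<t/2$. With Lemma \ref{lem:kernel}(ii) this gives
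\[
\sqrt t\,\|VF(t)\|_{L^\infty}+\Big\|\int_0^te^{(t-s)\Delta}|F(s)|\,ds\Big\|_{L^\infty}\ls N .
\]
We claim that for every restriction $G$ of $F$ to a bounded subset of $(0,\tau)\times\R^3$,
\begin{equation}\label{L2}
\|VG\|_{L^2((0,\tau)\times\R^3)}^2\ls N\|G\|_{L^1}.
\end{equation}
By truncation near $t=0$ and Fatou's lemma, we may assume that $G$ is bounded. Let $w=\int_0^te^{(t-s)\Delta}\PP\na\cdot G\,ds$. Plancherel's theorem and integration in $t$ give
\[
\|w\|^2_{L^2_{t,x}}\le\frac12\iint\big(e^{|s-s'|\Delta}G(s'),G(s)\big)_{L^2}\,ds'ds\le\|G\|_{L^1}\sup_s\Big\|\int_0^se^{(s-s')\Delta}|G(s')|\,ds'\Big\|_{L^\infty}.
\]
Since $VG=w-\Omega\int_0^t\cG(t-s)\cR w\,ds$, and $\cG(t)\cR$ is a contraction on $L^2$, \eqref{L2} follows.

To estimate $VF$ on $(0,\rho^2)\times B(x,\rho)$, apply \eqref{L2} to the part of $F$ in $(0,\rho^2)\times B(x,2\rho)$. The rest contributes $O(N/\rho)$ pointwise, by \eqref{Y} and the kernel bound. This proves \eqref{KT1}.

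Now let $\tau=1$ and $b_Q=\|F\|_{L^1((0,1)\times Q)}$ for $Q\in\cQ_1$. Then
\begin{equation}\label{b}
|b|_\infty\ls N,\qquad|b|_3\le\|u\|_W\|v\|_W .
\end{equation}
Use \eqref{L2} for the cubes adjacent or equal to $Q$, and the kernel bound for the others. We get $\|VF\|_{L^2((0,1)\times Q)}\ls N^{1/2}(b^{1/2})^*_Q$, which implies \eqref{KT2}.
\end{proof}

\section{Proof of Theorem \ref{thm:X} and Theorem \ref{thm:BMO}}

\begin{proof}[Proof of Theorem \ref{thm:X}]
By Proposition \ref{prop:embed}, only the first assertion needs proof. Let $\eps=\|u_0\|_{\cX_\Omega}$ be small.

\medskip
\noindent{\bf Step 1. The solution for $t\le1$.}
Lemma \ref{lem:kernel}(ii) and \eqref{bmo} give
\[
\|(\cG(t)-e^{t\Delta})u_0\|_{L^\infty}\ls\eps t\sum_\la\la e^{-c\la^2t}\ls\eps\sqrt t .
\]
Hence $\|\cG(t)u_0\|_{\cK_1}\ls\eps$.

Next we bound the $W$ norm. Write $\cG(t)u_0^h=\cG(t)|D|\Phi$ with $\|\Phi\|_{6,1}\le\eps$. Plancherel's theorem for nearby cubes, and the kernel bound for the others, give
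$\|\cG(t)u_0^h\|_{L^2((0,1)\times Q)}\ls(\|\Phi\|_{L^2(\cdot)})^*_Q$.
For $\la\le1$ and $Q\in\cQ_{1/\la}$, the same lemma gives
\[
\|\cG(t)P_\la u_0\|_{L^\infty((0,1)\times Q)}\ls\la^{\frac32}\big(\|P_\la u_0\|_{L^2(\cdot)}\big)^*_Q .
\]
By Lemma \ref{lem:seq}(iv), $\|\cG(t)P_\la u_0\|_{4,1,(0,1)}\ls\la^{-1/2}\la^{3/2}\|P_\la u_0\|_{4,1/\la}\le\eps\la^{1/2}$. Summing, we obtain $\|\cG(t)u_0\|_W\ls\eps$.

By Proposition \ref{prop:KT} and the contraction principle, \eqref{mild} has a solution on $(0,1]$ with
\begin{equation}\label{step1}
\|u\|_{\cK_1}+\|u\|_W\ls\eps .
\end{equation}
For $\la\ge1$ and $0<t_0\le t\le1$ we have
\[
\|u_\la(t)\|_{L^\infty}\ls e^{-c\la^2(t-t_0)}\|u(t_0)\|_{L^\infty}+\la^{-1}\sup_{[t_0,t]}\|P_\la(u\otimes u)\|_{L^\infty}.
\]
So a bound in the H\"older-Zygmund space $C^s$ on $[t_0,1]$, or in $L^\infty$ if $s=0$, gives a bound in $C^{s+1/2}$ on $[t_1,1]$ for any $t_1>t_0$. We iterate this. For $\la\le1$ we use instead \eqref{bmo}, \eqref{Y} and Lemma \ref{lem:kernel}(ii). The result is
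\begin{equation}\label{reg}
\|P_\la u(1)\|_{L^\infty}+\|P_\la\cG(1)u_0\|_{L^\infty}\le C_n\,\eps\min(\la,\la^{-n})\qquad\text{for every }n .
\end{equation}

\medskip
\noindent{\bf Step 2. The state at time $1$.}
Let
\[
h(t)=\cG(t)u_0^h,\qquad g=V(u\otimes u)(1),\qquad f=u(1)-h(1)=\cG(1)u_0^\ell-g .
\]
We have $h_\la=0$ for $\la<1$, and $\|h_\la(1)\|_{6,1}\ls\eps\la e^{-c\la^2}$. Proposition \ref{prop:lin}(i) and Lemma \ref{lem:seq}(iii) give
\begin{equation}\label{h}
\|h\|_{Z^6_R}\ls\eps R^{-1}.
\end{equation}
We claim that
\begin{equation}\label{f}
\|f_\la\|_{4,L}\ls\eps L^{\frac12}\quad(\la\le1,\ \la^{-1}\le L\le\la^{-3}),\qquad\|f_\la\|_{4,1}\ls\eps\la^{-3}\quad(\la\ge1).
\end{equation}
For $\cG(1)u_0^\ell$ this follows from the definition of $\cX_\Omega$ and Lemma \ref{lem:seq}(ii), since its blocks vanish for $\la\ge4$ and $P_2u_0^\ell=P_2P_1u_0$. For $g$, with $b$ as in \eqref{b} and $Q\in\cQ_1$,
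\[
\|g_\la\|_{L^\infty(Q)}\ls\la^4\sum_{Q'\in\cQ_1}\jp{\la\operatorname{dist}(Q,Q')}^{-5}b_{Q'} .
\]
Therefore $\|g_\la\|_{3,1}\ls\eps^2(\la+\la^4)$. If $\la\le1$ and $1\le L\le\la^{-3}$, Lemma \ref{lem:seq}(iii) yields
\[
\|g_\la\|_{4,L}\le\|g_\la\|_{3,L}\ls\eps^2\la L^{\frac56}\le\eps^2L^{\frac12}.
\]
If $\la\ge1$, we interpolate with \eqref{reg}, taking $n=24$, by Lemma \ref{lem:seq}(i). This proves \eqref{f}.

We deduce that
\begin{equation}\label{fZ}
\|\cG(t-1)f\|_{Z^4_R}\ls\eps .
\end{equation}
Indeed, if $\la R\le1$, then $\la^{-1}\le L_{\la,R}\le\la^{-3}$ and $L_{\la,R}^{1/2}=\la^{-3/2}\omega(\la R)$. If $\la R>1$ and $R=1$, we use the second bound in \eqref{f}. If $\la R>1$ and $R\ge2$, then $\|f_\la\|_{4,R^3}\ls\eps\la^{-3/2}(\la R)^3$ by Lemma \ref{lem:seq}(iii), and the factor $E_{\la,R}$ absorbs the powers of $\la R$.

\medskip
\noindent{\bf Step 3. The solution for $t\ge1$.}
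We look for $u=h+w$, with $w$ in the Banach space normed by $\|w\|_Z=\sup_{R\ge1}\|w\|_{Z^4_R}$. The equation is
\[
w=\mathcal Tw:=\cG(t-1)f-V_1(h\otimes h+h\otimes w+w\otimes h)-V_1(w\otimes w).
\]
By Proposition \ref{prop:prod} with $r=4$, the product $w\otimes w$ satisfies the hypothesis of Proposition \ref{prop:lin}(ii) with $r=2$ and $\kappa_R\ls\|w\|_Z^2$. For $r=2$ the weight in that proposition is $R'/R$, which is summable.

By \eqref{h} and Proposition \ref{prop:prod} with $r=6$, the products containing $h$ satisfy the hypothesis with $r=3$ and $\kappa_R\ls R^{-1}\eps(\eps+\|w\|_Z)$. For $r=3$ the weight is $1$, and $\kappa_R$ is summable. With \eqref{fZ} we get
\begin{align*}
\|\mathcal Tw\|_Z&\ls\eps+(\eps+\|w\|_Z)^2,\\
\|\mathcal Tw-\mathcal Tw'\|_Z&\ls(\eps+\|w\|_Z+\|w'\|_Z)\|w-w'\|_Z .
\end{align*}
Thus $\mathcal T$ has a fixed point with $\|w\|_Z\ls\eps$, and $\sup_R\|u\|_{Z_R^\infty}\ls\eps$.

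By Proposition \ref{prop:K}, $|u|\ls\eps$ for $t\ge1$. For a ball $B$ of radius $\rho\ge1$, that proposition and \eqref{step1} give
\[
\rho^{-3}\int_0^{\rho^2}\!\!\int_B|u|^2\ls\eps^2+\eps^2\sum_{1\le R\le\rho}\Big(\frac R\rho+R^{-2}\Big)\ls\eps^2 .
\]
Hence $\|u\|_{\cK_\infty}\ls\eps$. The semigroup law, applied to each dyadic block, shows that $u$ satisfies \eqref{mild} for all $t>0$. The smoothing argument of Step 1 applies on every bounded time interval.

\medskip
\noindent{\bf Step 4. Uniqueness.}
If $c_*$ is small, \eqref{KT1} shows that two solutions in the uniqueness class agree on some interval $(0,\tau]$. On $[\tau,T]$ both are bounded, and by Lemma \ref{lem:kernel}(ii) their difference $d$ satisfies
\[
\|d(t)\|_{L^\infty}\le C'\int_\tau^t(t-s)^{-\frac12}\|d(s)\|_{L^\infty}\,ds ,
\]
with $C'$ depending on $T$ and on the solutions. Hence $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BMO}]
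Step 1, without the norm $W$, uses only the $BMO^{-1}$ norm of $u_0$. It gives a solution on $(0,1]$ with $\|u\|_{\cK_1}\ls\eps$ which satisfies \eqref{reg}. So let $T>1$, and set
\[
\|u\|_*=\sup_{1\le R^2\le T}R^{-2}\|u\|_{Z^\infty_R}.
\]
By \eqref{reg}, $\|P_\la u(1)\|_{\infty,L}\ls\eps L^{3/2}\min(\la,\la^{-3})$. For $\la R\le1$ and $L=L_{\la,R}$, we have $\la L^{3/2}=R^2\la^{-3/2}\omega(\la R)$. For $\la R>1$ and $R\ge2$, we have $\la L^{3/2}=R^2\la^{-3/2}(\la R)^{5/2}$, and $E_{\la,R}$ absorbs the last factor. For $\la>1=R$ we use the factor $\la^{-3}$. Proposition \ref{prop:lin}(i) thus gives $\|\cG(t-1)u(1)\|_*\ls\eps$.

Propositions \ref{prop:prod} and \ref{prop:lin}(ii), with $r=\infty$, give for $R^2\le T$
\[
\|V_1(u\otimes v)\|_{Z_R^\infty}\ls\sum_{R'\le R}(R/R')^2R'^4\|u\|_*\|v\|_*\ls R^4\|u\|_*\|v\|_* .
\]
That is, $\|V_1(u\otimes v)\|_*\ls T\|u\|_*\|v\|_*$. Since $\eps T$ is small, the contraction principle continues the solution to $[1,T]$, with $\|u\|_{Z_R^\infty}\ls\eps T$. We conclude as in Steps 3 and 4.
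\end{proof}

\section{Proof of Theorem \ref{thm:focus} and Theorem \ref{thm:main}}

Here $\Omega=1$, $\kappa=1/\log R$ and $A=MR^{3/2}$. Fix a real function $\phi\ne0$ whose Fourier transform is smooth and compactly supported in
\[
\{\tfrac12<|\xi|<2,\ \xi_3\ne0,\ \xi_h\ne0\}.
\]
There $|\det\na^2\Lambda|=|\xi_3||\xi_h|^2|\xi|^{-9}\ne0$. By stationary phase \cite[Chapter VIII]{Stein},
\begin{equation}\label{sp}
\|e^{i\tau\Lambda(D)}n(D)\phi\|_{L^\infty}\ls\jp\tau^{-\frac32},
\end{equation}
uniformly for symbols $n$ bounded in $C^\infty$ near $\operatorname{supp}\hat\phi$. Note that $e^{i\tau\Lambda(D)}$ and $\Pi_\pm$ preserve real fields.

\begin{proof}[Proof of Theorem \ref{thm:focus}]
\noindent{\bf Step 1. The data.}
We define
\[
u_0''(Ry)=M\big[e^{-iR^2\Lambda(D)}\Pi_+(\phi e_3)\big](y),\qquad g(Ry)=R^3\big[e^{-iR^2\Lambda(D)}\phi\big](y).
\]
The bounds on $u_0''$ follow from \eqref{sp}, Plancherel's theorem and interpolation. In the same way,
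\begin{equation}\label{g}
\|g\|_{L^\infty}\ls1,\qquad\|g\|_{L^2}+R\|\na g\|_{L^2}+R^{-2}\||x|\na g\|_{L^2}\ls R^{\frac92}.
\end{equation}
Take a real $\zeta\in\mathcal S$ with $\zeta(0)=1$ and $\operatorname{supp}\hat\zeta\subset B(0,1)$, and let $\zeta_R(x)=\zeta(\kappa x/R^3)$. Define $a>0$ by $a^2\kappa R^2=M$. With $k=8$ and $\mathbf e=(1,i,0)/\sqrt2$, set
\[
b=a(\zeta_R+\kappa g),\qquad u_0'=2\operatorname{Re}\Pi_+\big(b\,e^{ikx_3}\mathbf e\big).
\]
The spectrum of $b$ lies in $\{|\xi|\le2/R\}$, and
\[
\|b\|_{L^\infty}\ls a,\qquad\|b\|_{L^2}\ls a\kappa^{-\frac32}R^{\frac92}.
\]
This gives the stated properties of $u_0'$. For large $R$ we also have $a\le\kappa$ and $M/R\le\kappa$.

\medskip
\noindent{\bf Step 2. The self-interaction of $u_0'$.}
Let $u_1=\cG(t)u_0'$. Then $\|u_1\|_{W^{1,\infty}}\ls ae^{-t}$. Since $\operatorname{curl}u_1=|D|u_1$,
\[
\PP(u_1\cdot\na u_1)=\PP\big((|D|-k)u_1\times u_1\big).
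\]
At $\xi=ke_3$ we have $\Pi_+\mathbf e=\mathbf e$ and $\Lambda=1$, and $|ke_3+\eta|-k=\eta_3+O(|\eta|^2)$. Let $E=e^{ikx_3+it}\mathbf e$. Taylor expansion of the symbols at $ke_3$, and Bernstein's inequality, give
\[
u_1=e^{-k^2t}b\,(E+\bar E)+r_1,\qquad(|D|-k)u_1=e^{-k^2t}\p_3b\,(-iE+i\bar E)+r_2,
\]
with $\|r_j\|_{L^q}\ls e^{-t}R^{-j}\|b\|_{L^q}$ for $q=2,\infty$. Since $E\times\bar E=-ie_3$, we have $(-iE+i\bar E)\times(E+\bar E)=-2e_3$. Therefore
\[
\big\|\PP(u_1\cdot\na u_1)+e^{-2k^2t}\PP\big(\p_3(b^2)e_3\big)\big\|_{L^2}\ls e^{-t}R^{-2}\|b\|_{L^\infty}\|b\|_{L^2}\ls e^{-t}\kappa A .
\]
Moreover,
\[
a^{-2}\p_3(b^2)-2\kappa\p_3g=2\kappa(\zeta_R-1)\p_3g+2\kappa g\,\p_3\zeta_R+\p_3(\zeta_R^2)+2\kappa^2g\,\p_3g .
\]
By \eqref{g} and $|\zeta_R-1|\ls\kappa|x|/R^3$, the right side is $O(\kappa^2R^{7/2})$ in $L^2$. As $A=a^2\kappa R^{7/2}$, we obtain
\begin{equation}\label{force}
\big\|\PP(u_1\cdot\na u_1)+2a^2\kappa e^{-2k^2t}\PP(\p_3g\,e_3)\big\|_{L^2}\ls e^{-t}\kappa A .
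\end{equation}

\medskip
\noindent{\bf Step 3. The focusing wave.}
For the datum $u_0'$, let
\[
v(t)=2a^2\kappa\int_0^te^{-2k^2s}\cG(t-s)(\p_3g\,e_3)\,ds .
\]
For the datum $u_0''$, let $v=\cG(t)u_0''$ and $u_1=0$. In both cases
\[
v(t,Ry)=M\sum_\pm\big[e^{i(\pm t-R^2)\Lambda(D)}n_t^\pm(D)\phi\big](y).
\]
In the first case
\[
n_t^\pm(\xi)=2i\xi_3\,\Pi_\pm(\xi)e_3\int_0^te^{-2k^2s\mp is\Lambda(\xi)-(t-s)|\xi|^2/R^2}\,ds ,
\]
and in the second $n_t^+=e^{-t|\xi|^2/R^2}\Pi_+(\xi)e_3$ and $n_t^-=0$. For $0\le t\le2R^2$ these symbols are bounded in $C^\infty$ near $\operatorname{supp}\hat\phi$. By \eqref{sp}, on this time interval,
\begin{equation}\label{v}
\|v(t)\|_{H^1}\ls A,\qquad\|\na v(t)\|_{L^\infty}\ls MR^{-1}\jp{t-R^2}^{-\frac32}.
\end{equation}

Let $t=R^2+\tau$ with $0\le\tau\le1$, and let $R\to\infty$. Then $M^{-1}v(t,Ry)$ converges to $[e^{i\tau\Lambda(D)}n(D)\phi](y)$, uniformly in $\tau$ and $y$. Here $n$ is, in the two cases,
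\[
\frac{2i\xi_3e^{-|\xi|^2}}{2k^2+i\Lambda(\xi)}\,\Pi_+(\xi)e_3\qquad\text{and}\qquad e^{-|\xi|^2}\Pi_+(\xi)e_3 .
\]
This symbol does not vanish on $\operatorname{supp}\hat\phi$. The limit is thus a nonzero real analytic function of $y$, continuous in $\tau$, and its $L^2(B(0,1))$ norm is bounded below. For large $R$ we get
\begin{equation}\label{vlow}
\|v(t)\|_{L^2(B(0,R))}\ge cA\qquad(R^2\le t\le R^2+1).
\end{equation}

\medskip
\noindent{\bf Step 4. Comparison with a Leray solution.}
The smooth field $U=u_1+v$ has the right initial value. By \eqref{v},
\[
\int_0^{2R^2}\|\na U\|_{L^\infty}\,dt\ls a+M/R\ls\kappa .
\]
Let $H=\p_tU-\Delta U+\cR U+\PP(U\cdot\na U)$. It is the sum of $\PP(u_1\cdot\na v+v\cdot\na u_1+v\cdot\na v)$ and, in the first case, of the field estimated in \eqref{force}. Therefore
\[
\int_0^{2R^2}\|H\|_{L^2}\,dt\ls(a+M/R+\kappa)A\ls\kappa A .
\]
The Coriolis term is skew-symmetric. So every Leray solution $u$ satisfies the usual weak-strong inequality
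\[
\tfrac12\|(u-U)(t)\|^2_{L^2}\le\int_0^t\big(\|\na U\|_{L^\infty}\|u-U\|_{L^2}^2+\|H\|_{L^2}\|u-U\|_{L^2}\big)\,ds .
\]
By Gronwall's lemma, $\|(u-U)(t)\|_{L^2}\ls\kappa A$ for $t\le2R^2$. Also $\|u_1(t)\|_{L^2}\le e^{-t}\|u_0'\|_{L^2}$. Thus
\begin{equation}\label{close}
\|(u-v)(t)\|_{L^2}\ls\kappa A\qquad(R^2\le t\le R^2+1).
\end{equation}
Since $\kappa\to0$ as $R\to\infty$, \eqref{focus} follows from \eqref{vlow} and \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is case (a) of Theorem \ref{thm:X}.

For (ii), let first $\Omega=1$, and take $u_0=u_0'$ with $M=\log R$. Its low frequency blocks vanish, so for $p>9$
\[
\|u_0\|_{\HB}\ls R^{\frac9p-1}(\log R)^{\frac52}\longrightarrow0\qquad(R\to\infty).
\]
On the other hand, \eqref{focus} gives $\|u\|_{\cC_\infty}\gtrsim\log R$, and $\|u(t)\|_{L^\infty}\gtrsim\log R$ for $R^2\le t\le R^2+1$. For general $\Omega$ we apply \eqref{scaling} with $\la=|\Omega|^{1/2}$, and a reflection in a vertical plane if $\Omega<0$. The spectrum of the datum then lies in $\{7\le|\Omega|^{-1/2}|\xi|\le9\}$, so the same bounds hold.
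\end{proof}

\begin{Remark}\label{rem:six}
Take instead $M=R^{-1}\log R$. Then $\|u_0'\|_{\HB}\to0$ for every $p>6$. The spectrum of $v$ lies in $\{|\xi|\sim1/R\}$. Applying to \eqref{close} a smooth Fourier cutoff to this region, and using \eqref{vlow}, we get $\|u(R^2)\|_{\dot B^{-1}_{\infty,\infty}}\gtrsim MR=\log R$. So for $6<p\le9$ the solutions of Theorem \ref{thm:main}(i) are small in $\cK_\infty$, although they can be arbitrarily large in $\dot B^{-1}_{\infty,\infty}$ at particular times.
\end{Remark}

\end{document}
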